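\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large \bf Effective Hamiltonians for Half-Plane Magnetic Operators: A Short Proof}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} {\small Let $H_D$ and $H_N$ be the Dirichlet and Neumann Schr\"odinger operators with constant magnetic field on a half-plane, perturbed by a bounded attractive potential which tends to zero at infinity. Bruneau, Miranda and Raikov showed that the number of eigenvalues below the essential spectrum of each operator is controlled by a one-dimensional effective Hamiltonian. We give a short proof of both theorems under the original hypotheses. It rests on Eckart's elementary inequality for trial ground states, taken in the energy norm, and needs no special functions, resolvent expansions or localization near the threshold. The remainder is explicit, and the estimates hold at every distance from the threshold.}

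\section{Introduction}\label{s1}

Fix $b>0$, and write $\R_+=(0,\infty)$, $\cO=\R_+\times\R$. We denote by $H_{0,D}$ and $H_{0,N}$ the self-adjoint operators in $L^2(\cO)$ associated with the closure of the form
$$
\int_\cO\left(|\partial_xu|^2+|(-i\partial_y-bx)u|^2\right)dx\,dy
$$
on $C_0^\infty(\cO)$ and on $C_0^\infty(\overline\cO)$ respectively. Their spectra are half-lines $[\cE_\ell,\infty)$, $\ell=D,N$, where $\cE_D=b$ and $0<\cE_N<b$. Let $L_0^\infty(\cO)$ be the space of bounded functions tending to zero at infinity. Given $0\le V\in L_0^\infty(\cO)$, put $H_\ell:=H_{0,\ell}-V$. For a self-adjoint operator $T$ let $N(s;T):={\rm Tr}\,\one_{(-\infty,s)}(T)$. The object of study is
$$
\cN_\ell(\lambda):=N(\cE_\ell-\lambda;H_\ell),\qquad \lambda>0 .
$$

Bruneau, Miranda and Raikov \cite[Theorems 2.1 and 2.3]{bmr2} proved that, up to a bounded error and an arbitrarily small change of the coupling constant, $\cN_\ell$ is the counting function of an explicit operator in $L^2(\R)$. The Neumann threshold is a non-degenerate minimum of a band function, as in \cite{r,brs}. The Dirichlet threshold is the limit of a band function $E_D(k)$ as $k\to\infty$, and this is the harder case. Its treatment in \cite{bmr2} depends on showing that the fibre eigenprojection differs from the Landau projection by $o((E_D(k)-b)^{1/2})$ in norm. That estimate is obtained from parabolic cylinder functions and a chain of resolvent identities \cite[Theorem 3.3, Propositions 3.4--3.6]{bmr2}. It is modelled on a result for edge potentials in \cite{bmr1}, it is used again in \cite{bm}, and it has a counterpart for Iwatsuka Hamiltonians in \cite{m}.

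We show that this estimate is not needed. An $O$-bound in the \emph{energy norm} can replace the $o$-bound in $L^2$, because multiplication by $V^{1/2}$ is compact on the energy space. Such a bound is immediate: the Dirichlet ground state, extended by zero, is a trial function for the harmonic oscillator with excess energy $E_D(k)-b$, so Eckart's inequality \cite{e} applies. The true and the effective Birman--Schwinger factors then differ by a fixed compact operator times a uniformly bounded one, and one application of the Ky Fan inequality in each direction ends the proof. The same argument covers the Neumann case. The effective Hamiltonians, and the use of the Birman--Schwinger principle together with the Ky Fan inequality, come from \cite{bmr1,bmr2}. No lemma of those papers is used.

Section \ref{s2} contains the statements. In Section \ref{s3} we prove a reduction valid for both boundary conditions and deduce the Dirichlet theorem, followed by an application to compactly supported $V$. Section \ref{s4} treats the Neumann theorem.

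\section{Statement of the main results}\label{s2}

\subsection{Analytic fibering of $H_{0,\ell}$}

On $\cQ:=\{u\in H^1(\R_+)\,|\,xu\in L^2(\R_+)\}$ introduce the energy norms
$$
\|u\|_k^2:=\int_0^\infty\left(|u'|^2+(bx-k)^2|u|^2\right)dx,\qquad k\in\R .
$$
Let $h_N(k)$ be the operator in $L^2(\R_+)$ generated by this form, and $h_D(k)$ the one generated by its restriction to $\{u\in\cQ\,|\,u(0)=0\}$. The unitary Fourier transform $\cF$ in the variable $y$, with kernel $(2\pi)^{-1/2}e^{-iky}$, gives
$$
\cF H_{0,\ell}\cF^*=\int_\R^\oplus h_\ell(k)\,dk .
$$
Each $h_\ell(k)$ has simple discrete spectrum. Its lowest eigenvalue $E_\ell(k)$ and its positive normalized ground state $\psi_\ell(\cdot;k)$ depend analytically on $k$ \cite{kato}. As in \cite{bmr2}, we take the following classical facts for granted.
\begin{itemize}
\item $E_D$ is strictly decreasing, and $E_D(k)\to b=\cE_D$ as $k\to\infty$ \cite{bp}.
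\item There is $k_*$ such that $E_N$ strictly decreases on $(-\infty,k_*)$ and strictly increases on $(k_*,\infty)$. Moreover, $E_N(k_*)=\cE_N\in(0,b)$ and $\mu:=\frac12E_N''(k_*)>0$ \cite{dh}.
\end{itemize}
Set $\cE_D^+:=3b$ and $\cE_N^+:=b$, so that $\cE_\ell^+>\cE_\ell$. By the mini-max principle,
\begin{equation}\label{gap}
h_\ell(k)\ge\cE_\ell^+\quad\mbox{on the orthogonal complement of }\psi_\ell(\cdot;k).
\end{equation}
Indeed, for $\ell=D$ extend functions by zero and compare with the harmonic oscillator on $\R$, whose first two eigenvalues are $b$ and $3b$. For $\ell=N$, the Dirichlet form domain has codimension one in $\cQ$, so the second eigenvalue of $h_N(k)$ is at least $E_D(k)>b$.

For a compact operator $T$, let $n_*(s;T)$ be the number of its singular values greater than $s>0$. Our remainders are expressed through
$$
K:=V^{1/2}H_{0,N}^{-1/2}.
$$
This operator is compact. In fact, $H_{0,N}^{-1/2}$ maps $L^2(\cO)$ boundedly into $H^1$ of every half-disc, so Rellich's theorem applies if $V$ has bounded support. The general case follows by uniform approximation of $V^{1/2}$.

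\subsection{Main results for Dirichlet Hamiltonians}

The normalized ground state of $-d^2/dx^2+(bx-k)^2$ on the whole line is
$$
\varphi_k(x):=(b/\pi)^{1/4}e^{-b(x-k/b)^2/2}.
$$
Put $\Psi_{x,\xi}(k):=b^{-1/2}e^{-i\xi k}\varphi_k(x)$, and let $\cV$ be the operator in $L^2(\R)$ given by the weak integral
$$
\cV:=\frac b{2\pi}\int_\cO V(x,\xi)\,|\Psi_{x,\xi}\rangle\langle\Psi_{x,\xi}|\,dx\,d\xi .
$$
Below, $E_D$ also stands for multiplication by $E_D(k)$ in $L^2(\R)$.

\begin{theorem}\label{thD}
Let $0\le V\in L_0^\infty(\cO)$. For all $\eps\in(0,1)$ and $\lambda>0$,
\begin{align*}
\cN_D(\lambda)&\ge N\big(\cE_D-\lambda;\,E_D-(1-\eps)\cV\big)-n_*(\eps/8;K),\\
\cN_D(\lambda)&\le N\big(\cE_D-\lambda;\,E_D-(1+\eps)\cV\big)+n_*(\eps/8;K).
\end{align*}
\end{theorem}

{\em Remark}: The last term is finite and independent of $\lambda$, so this contains \cite[Theorem 2.1]{bmr2}, where the remainder is $O_\eps(1)$ as $\lambda\downarrow0$. The variant with a momentum cut-off, \cite[Theorem 3.1]{bmr2}, is obtained in \eqref{cut} below.

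\medskip
We add an application, to show that the special functions are not needed for compactly supported $V$ either. For a non-empty bounded domain $\Omega\subset\R^2={\mathbb C}$, let ${\bf c}_-(\Omega)$ be the supremum of the lengths of the vertical segments lying in $\Omega$. Let ${\bf c}_+(\Omega)$ be the infimum of $R\varkappa(\xi_+/(eR))$ over all discs containing $\Omega$. Here $R$ is the radius, $\xi$ is the real part of the centre, $\xi_+=\max\{\xi,0\}$, and $\varkappa(s)$ is the root $t\ge1$ of $t\ln t=s$.

\begin{corollary}\label{cor}
Let $c_-\one_{\Omega_-}\le V\le c_+\one_{\Omega_+}$ with constants $c_\pm>0$ and non-empty bounded domains $\Omega_\pm\subset\cO$. Then, as $\lambda\downarrow0$,
$$
\frac{\sqrt b}{2\pi}\,{\bf c}_-(\Omega_-)+o(1)\le\frac{\cN_D(\lambda)}{|\ln\lambda|^{1/2}}\le e\sqrt b\,{\bf c}_+(\Omega_+)+o(1).
$$
\end{corollary}

{\em Remark}: These bounds are due to \cite[Corollary 2.2]{bmr2}, where ${\bf c}_-$ is defined by segments in $\overline\Omega$. The two definitions agree for convex $\Omega$. We prove only the version with segments in $\Omega$, which is also what the inscribed rectangles used in \cite{bmr2} give.

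\subsection{Main result for Neumann Hamiltonians}

Write $\psi_*:=\psi_N(\cdot;k_*)$ and $v(y):=\int_0^\infty V(x,y)\psi_*(x)^2dx$.

\begin{theorem}\label{thN}
There is $c>0$, depending only on $b$, such that for all $0\le V\in L_0^\infty(\cO)$, $\eps\in(0,1)$ and $\lambda>0$,
\begin{align*}
\cN_N(\lambda)&\ge N\Big(-\lambda;\,-\mu\frac{d^2}{dy^2}-(1-\eps)v\Big)-n_*(c\eps;K),\\
\cN_N(\lambda)&\le N\Big(-\lambda;\,-\mu\frac{d^2}{dy^2}-(1+\eps)v\Big)+n_*(c\eps;K).
\end{align*}
\end{theorem}

{\em Remark}: This contains \cite[Theorem 2.3]{bmr2}. The asymptotic formulas and the finiteness criterion of \cite[Corollary 2.4]{bmr2} are consequences of that theorem and of known results on one-dimensional Schr\"odinger operators.

\section{Proofs of the main results for Dirichlet Hamiltonians}\label{s3}

\subsection{Proof of Theorem \ref{thD}}

(i) {\em Auxiliary results.} We use two standard tools. The Birman--Schwinger principle \cite{bir} says that if $T\ge0$ is self-adjoint, $W$ is bounded and $W(T+1)^{-1/2}$ is compact, then
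\begin{equation}\label{bs}
N(-\lambda;T-sW^*W)=n_*\big(s^{-1/2};W(T+\lambda)^{-1/2}\big),\qquad s,\lambda>0 .
\end{equation}
The Ky Fan inequality \cite[Section 11.1]{bs} says that for compact $T_1,T_2$,
\begin{equation}\label{kf}
n_*(s_1+s_2;T_1+T_2)\le n_*(s_1;T_1)+n_*(s_2;T_2),\qquad s_1,s_2>0 .
\end{equation}
The next lemma is the familiar energy-norm form of Eckart's inequality \cite{e}. We write $T[u]:=\|T^{1/2}u\|^2$.

\begin{lemma}\label{eck}
Let $T\ge0$ be self-adjoint, $T\phi=e_1\phi$, $\|\phi\|=1$, and $T\ge e_2>e_1$ on $\phi^\perp$. If $u$ is a unit vector in the form domain and $a:=\langle u,\phi\rangle\ge0$, then
$$
T[u-\phi]\le\frac{e_2+e_1}{e_2-e_1}\,(T[u]-e_1).
$$
\end{lemma}

\begin{proof}
Combine $T[u-\phi]=(T[u]-e_1)+2e_1(1-a)$ with
$$
T[u]-e_1\ge(e_2-e_1)(1-a^2)\ge(e_2-e_1)(1-a).\qedhere
$$
\end{proof}

\noindent(ii) {\em Replacing the lowest band by a model.} Let $\beta:\R\to[0,\infty)$ and $k\mapsto\chi_k\in\cQ$ be measurable, with $\|\chi_k\|_{L^2(\R_+)}\le1$. They will stand in for $E_\ell-\cE_\ell$ and $\psi_\ell(\cdot;k)$. Define bounded operators from $L^2(\R)$ to $L^2(\cO)$ by
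$$
Jf:=\cF^*\big[f(k)\chi_k(x)\big],\qquad S(\lambda):=V^{1/2}J(\beta+\lambda)^{-1/2}.
$$

\begin{proposition}\label{red}
Let $\ell\in\{D,N\}$, and suppose that
\begin{equation}\label{hyp}
\left\|\frac{\psi_\ell(\cdot;k)}{\sqrt{E_\ell(k)-\cE_\ell+\lambda}}-\frac{\chi_k}{\sqrt{\beta(k)+\lambda}}\right\|_k\le C_0,\qquad k\in\R,\ \lambda>0 .
\end{equation}
Put $C_1:=\big(C_0^2+\cE_\ell^+/(\cE_\ell^+-\cE_\ell)\big)^{1/2}$. Then $S(\lambda)$ is compact, and for all $\lambda>0$ and $r,\eps\in(0,1)$,
\begin{equation}\label{red1}
n_*(1+r;S(\lambda))-n_*(r/C_1;K)\le\cN_\ell(\lambda)\le n_*(1-r;S(\lambda))+n_*(r/C_1;K),
\end{equation}
\begin{equation}\label{red2}
\begin{aligned}
\cN_\ell(\lambda)&\ge N\big(-\lambda;\beta-(1-\eps)J^*VJ\big)-n_*\big(\eps/(4C_1);K\big),\\
\cN_\ell(\lambda)&\le N\big(-\lambda;\beta-(1+\eps)J^*VJ\big)+n_*\big(\eps/(4C_1);K\big).
\end{aligned}
\end{equation}
\end{proposition}

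\begin{proof}
Fix $\lambda>0$ and abbreviate $\psi_k=\psi_\ell(\cdot;k)$. The operator
$$
X:=V^{1/2}(H_{0,\ell}-\cE_\ell+\lambda)^{-1/2}=K\,H_{0,N}^{1/2}(H_{0,\ell}-\cE_\ell+\lambda)^{-1/2}
$$
is compact, because the Dirichlet form is a restriction of the Neumann form. By \eqref{bs}, $\cN_\ell(\lambda)=n_*(1;X)$.

For $g\in L^2(\R_+)$ set
$$
d(k)g:=(h_\ell(k)-\cE_\ell+\lambda)^{-1/2}g-(\beta(k)+\lambda)^{-1/2}\langle g,\psi_k\rangle\chi_k .
$$
Hypothesis \eqref{hyp} reads $\|d(k)\psi_k\|_k\le C_0$. If $g\perp\psi_k$, then \eqref{gap} gives
$$
\|d(k)g\|_k^2=\big\langle h_\ell(k)(h_\ell(k)-\cE_\ell+\lambda)^{-1}g,g\big\rangle\le\frac{\cE_\ell^+}{\cE_\ell^+-\cE_\ell}\,\|g\|^2 .
$$
Since $\|u\|_k=\|h_N(k)^{1/2}u\|$, it follows that
$$
M:=\cF^*\int_\R^\oplus h_N(k)^{1/2}d(k)\,dk\;\cF\qquad\mbox{satisfies}\qquad\|M\|\le C_1 .
$$
Let $U:L^2(\R)\to L^2(\cO)$ be the isometry $Uf:=\cF^*[f(k)\psi_k(x)]$. By the definition of $d(k)$,
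\begin{equation}\label{key}
X-S(\lambda)U^*=KM .
\end{equation}
Hence $S(\lambda)=(X-KM)U$ is compact. It has the same non-zero singular values as $S(\lambda)U^*$, and $n_*(r;KM)\le n_*(r/C_1;K)$. So \eqref{red1} follows from \eqref{key} and \eqref{kf}.

To get \eqref{red2}, take $r=\eps/4$, note that $(1+r)^{-2}\ge1-\eps$ and $(1-r)^{-2}\le1+\eps$, and apply \eqref{bs} with $T=\beta$ and $W=V^{1/2}J$.
\end{proof}

\noindent(iii) {\em End of the proof.} Extend $\psi_D(\cdot;k)$ by zero to $\R$. Apply Lemma \ref{eck} to $T=-d^2/dx^2+(bx-k)^2$ in $L^2(\R)$, with $\phi=\varphi_k$, $e_1=b$, $e_2=3b$ and $u=\psi_D(\cdot;k)$. As $T[u]=E_D(k)$, the difference $\eta_k:=\psi_D(\cdot;k)-\varphi_k$ satisfies
\begin{equation}\label{dir}
\int_\R\left(|\eta_k'|^2+(bx-k)^2|\eta_k|^2\right)dx\le2\,(E_D(k)-b),\qquad k\in\R .
\end{equation}
Thus \eqref{hyp} holds for $\beta=E_D-b$ and $\chi_k=\varphi_k|_{\R_+}$, with $C_0^2=2$. Then $C_1^2=7/2<4$. Moreover, $\langle f,\Psi_{x,\xi}\rangle=(2\pi/b)^{1/2}(Jf)(x,\xi)$ for $(x,\xi)\in\cO$, so $J^*VJ=\cV$. Now \eqref{red2} gives Theorem \ref{thD}. \qed

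\medskip
{\em Remark}: For $A\in\R$ one may equally take $\chi_k=\one_{(A,\infty)}(k)\,\varphi_k|_{\R_+}$. Indeed, for $k\le A$ the square of the left-hand side of \eqref{hyp} is then at most $E_D(A)/(E_D(A)-b)$. Denote the corresponding operator $S(\lambda)$ by $S_A(\lambda)$. For $r\in(0,1)$, \eqref{red1} gives
\begin{equation}\label{cut}
n_*(1+r;S_A(\lambda))+O_{r,A}(1)\le\cN_D(\lambda)\le n_*(1-r;S_A(\lambda))+O_{r,A}(1)
\end{equation}
uniformly in $\lambda>0$.

\subsection{Proof of Corollary \ref{cor}}

This subsection is not used in the proofs of the two theorems. Here $c,C>0$ denote constants independent of $k$ and $\lambda$, and $\asymp$ denotes a two-sided bound with such constants. Fix $A:=\sqrt b$.

\medskip
\noindent(i) {\em The band function.} We claim that
\begin{equation}\label{band}
E_D(k)-b\asymp ke^{-k^2/b},\qquad k\ge A .
\end{equation}
Exact asymptotics are known \cite{bmr2,hps}, but this is enough. Note that $\varphi_k(x)^2\asymp e^{-k^2/b}$ for $|x|\le1/k$. The lower bound follows from \eqref{dir} by keeping only the potential term on $(-1/k,0)$, where $\eta_k=-\varphi_k$. For the upper bound take $u=\min\{kx,1\}\varphi_k$ on $\R_+$. Then $\|u\|^2\ge1/2$, and integration by parts gives
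$$
\|u\|_k^2-b\|u\|^2=\int_0^\infty|u'+(bx-k)u|^2dx=k^2\int_0^{1/k}\varphi_k^2\,dx\le Cke^{-k^2/b}.
$$

Let $\lambda<1$, $m:=\sqrt{b|\ln\lambda|}$ and $z=x+iy$. Up to a constant factor, $S_A(\lambda)$ has the kernel $V(z)^{1/2}e^{-bx^2/2}e^{kz}w(k)$, $k>A$, where by \eqref{band}
\begin{equation}\label{w}
w(k)^{-2}=e^{k^2/b}(E_D(k)-b+\lambda)\asymp k+e^{(k^2-m^2)/b}.
\end{equation}
We use \eqref{cut} with $r=1/2$. Fix $\delta\in(0,1)$.

\medskip
\noindent(ii) {\em Upper bound.} As in \cite{bmr1}, enclose $\Omega_+$ in a disc, of radius $R$ and centre $\zeta$, and put $\xi={\rm Re}\,\zeta$. Fix $t>\varkappa(\xi_+/(eR))$, and set $m_1:=(1+\delta)m$, $n:=\lceil eRtm_1\rceil$.

For $k>m_1$ we have $w(k)\le Ce^{-ck^2}$, so this part of the kernel tends to zero in Hilbert--Schmidt norm as $\lambda\downarrow0$. For $A<k<m_1$ we have $w(k)\le C$. There we replace $e^{kz}$ by its Taylor polynomial in $z$ of degree $n-1$ at $\zeta$, which yields an operator of rank at most $n$. Since $j!\ge(j/e)^j$, the error in $e^{kz}$ on $\Omega_+$ is at most
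$$
e^{m_1\xi_+}\sum_{j\ge n}\frac{(Rm_1)^j}{j!}\le e^{m_1\xi_+}\sum_{j\ge n}t^{-j}\le Ce^{-m_1(eRt\ln t-\xi_+)}\le Ce^{-cm}.
$$
Thus $n_*(1/2;S_A(\lambda))\le n$ for small $\lambda$. Optimizing over $\delta$, $t$ and the disc gives the upper bound.

\medskip
\noindent(iii) {\em Lower bound.} We use the classical sampling of band-limited functions. Let $\{x_0\}\times[y_0,y_0+L]\subset\Omega_-$, so that $x_0>0$. Put $I:=(\delta m,m)$, which lies in $(A,\infty)$ for small $\lambda$, and
$$
y_j:=y_0+2\pi j/|I|,\qquad 0\le j\le L|I|/(2\pi).
$$
The functions $e^{-iky_j}$ are orthogonal in $L^2(I)$. For $g$ in their span, consider the entire function $F(z):=\int_Ie^{k(z-x_0)}g(k)\,dk$. Parseval's identity and the mean value inequality give
$$
\|g\|^2=|I|^{-1}\sum_j|F(x_0+iy_j)|^2\le C\|F\|^2_{L^2(\Omega_-)} .
$$
Set $f:=w^{-1}e^{-kx_0}g$ on $I$, and $f:=0$ elsewhere. By \eqref{w}, $\|f\|\le Cm^{1/2}e^{-\delta mx_0}\|g\|$, whereas $\|S_A(\lambda)f\|\ge c\|F\|_{L^2(\Omega_-)}$. For small $\lambda$ we therefore have $\|S_A(\lambda)f\|\ge2\|f\|$ on a space of dimension greater than $L|I|/(2\pi)$. Hence $n_*(3/2;S_A(\lambda))\ge L(1-\delta)m/(2\pi)$. It remains to let $\delta\downarrow0$ and $L\uparrow{\bf c}_-(\Omega_-)$. \qed

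\section{Proof of the main result for Neumann Hamiltonians}\label{s4}

Write $t:=k-k_*$, $\psi_k:=\psi_N(\cdot;k)$ and $\alpha(k):=E_N(k)-\cE_N$. We apply Proposition \ref{red} with $\beta(k)=\mu t^2$ and $\chi_k=\psi_*$. In this case $Jf$ is the product of $\psi_*(x)$ and the inverse Fourier transform of $f$. After a shift of $k$ by $k_*$, the Fourier transform thus turns $\beta-sJ^*VJ$ into $-\mu\,d^2/dy^2-sv$. So Theorem \ref{thN} follows from \eqref{red2} once \eqref{hyp} is checked.

As a function of $t$, $\|\psi_*\|_k^2$ is a monic quadratic polynomial which attains its minimum $\cE_N$ at $t=0$. Hence
\begin{equation}\label{quad}
\|\psi_*\|_k^2=\cE_N+t^2 .
\end{equation}
Choose $\delta>0$ such that $E_N(k)\le(b+\cE_N)/2$ for $|t|\le\delta$.

For $|t|>\delta$ we estimate the two terms in \eqref{hyp} separately. Their squared norms are at most $E_N(k)/\alpha(k)$ and $(\cE_N+t^2)/(\mu t^2)$. Both are bounded, since $\alpha$ stays away from zero there.

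For $t=0$ the vector in \eqref{hyp} vanishes. For $0<|t|\le\delta$ it equals
\begin{equation}\label{split}
\big((\alpha+\lambda)^{-1/2}-(\beta+\lambda)^{-1/2}\big)\psi_k+(\beta+\lambda)^{-1/2}(\psi_k-\psi_*).
\end{equation}
In the first term, $\|\psi_k\|_k^2=E_N(k)\le b$, and $\alpha=\mu t^2(1+O(t))$ implies
$$
\big|(\alpha+\lambda)^{-1/2}-(\beta+\lambda)^{-1/2}\big|\le\big|\alpha^{-1/2}-\beta^{-1/2}\big|=O(1).
$$
For the second term, apply Lemma \ref{eck} to $T=h_N(k)$, with $\phi=\psi_k$, $e_1=E_N(k)$, $e_2=b$ and $u=\psi_*$. By \eqref{quad},
$$
\|\psi_k-\psi_*\|_k^2\le\frac{4b}{b-\cE_N}\,t^2=\frac{4b}{\mu(b-\cE_N)}\,\beta(k).
$$
Thus \eqref{split} is bounded in $\|\cdot\|_k$, uniformly in $k$ and $\lambda$. This proves \eqref{hyp}, with $C_0$ depending only on $b$, and hence Theorem \ref{thN}. \qed

\begin{thebibliography}{99}
\small
\bibitem{bir} M. Sh. Birman, {\em On the spectrum of singular boundary value problems}, Mat. Sb. {\bf 55} (1961), 125--174.

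\bibitem{bs} M. Sh. Birman, M. Z. Solomjak, {\em Spectral Theory of Self-Adjoint Operators in Hilbert Space}, Reidel, Dordrecht, 1987.

\bibitem{brs} P. Briet, G. Raikov, E. Soccorsi, {\em Spectral properties of a magnetic quantum Hamiltonian on a strip}, Asymptot. Anal. {\bf 58} (2008), 127--155.

\bibitem{bm} V. Bruneau, P. Miranda, {\em Threshold singularities of the spectral shift function for a half-plane magnetic Hamiltonian}, arXiv:1609.07121.

\bibitem{bmr1} V. Bruneau, P. Miranda, G. Raikov, {\em Discrete spectrum of quantum Hall effect Hamiltonians I. Monotone edge potential}, arXiv:1008.5182.

\bibitem{bmr2} V. Bruneau, P. Miranda, G. Raikov, {\em Dirichlet and Neumann eigenvalues for half-plane magnetic Hamiltonians}, arXiv:1212.1727.

\bibitem{dh} M. Dauge, B. Helffer, {\em Eigenvalues variation. I. Neumann problem for Sturm--Liouville operators}, J. Differential Equations {\bf 104} (1993), 243--262.

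\bibitem{bp} S. De Bi\`evre, J. V. Pul\'e, {\em Propagating edge states for a magnetic Hamiltonian}, Math. Phys. Electron. J. {\bf 5} (1999), Paper 3.

\bibitem{e} C. Eckart, {\em The theory and calculation of screening constants}, Phys. Rev. {\bf 36} (1930), 878--892.

\bibitem{hps} P. D. Hislop, N. Popoff, E. Soccorsi, {\em Characterization of bulk states in one-edge quantum Hall systems}, arXiv:1402.4574.

\bibitem{kato} T. Kato, {\em Perturbation Theory for Linear Operators}, Springer, Berlin, 1966.

\bibitem{m} P. Miranda, {\em Eigenvalue asymptotics for a Schr\"odinger operator with non-constant magnetic field along one direction}, arXiv:1501.04939.

\bibitem{r} G. Raikov, {\em Eigenvalue asymptotics for the Schr\"odinger operator with perturbed periodic potential}, Invent. Math. {\bf 110} (1992), 75--93.
\end{thebibliography}

\end{document}
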